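\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Square-root diameter bounds for distance-regular graphs and the extremality of the doubled Odd graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Consider a distance-regular graph of valency $k\geq3$ and diameter $D$, and let $r$ be the largest distance at which geodesics are unique. We prove that if $c_2=1$, then $D=O(r^4\sqrt k)$ unless $c_3=c_4=2$, which is the pattern of the Odd graphs. Nothing is assumed about the numbers $a_i$ or the parity of the girth. The proof follows the edges between the two half-spaces determined by an edge, and shows that their number multiplies along short cycles. As a consequence, every distance-regular graph whose valency exceeds a constant multiple of $r^8$ satisfies $D\leq 2k-1$, with equality exactly for the doubled Odd graphs.
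\end{abstract}
\maketitle

\section{Introduction and statement of results}

How large can the diameter of a distance-regular graph of given valency be? This question has been studied since the early 1980s \cite{Ter82,Ter83,Ivanov,Koolen,BHK}. The proof of the Bannai--Ito conjecture \cite{BDKM} shows that some bound exists, and the survey \cite{DKT} asks for a good one. Neumaier and Penji\'c \cite{NP} ask, more generally, what the first few intersection numbers say about the diameter.

\begin{definition}[Distance-regular graph \cite{BCN}]
A finite connected graph $G=(V,E)$ of diameter $D$ is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $d(x,y)=i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Its \emph{valency} is $k=b_0$. We write
\[
r:=\max\{i: c_i=1\},\qquad h:=\max\{i:(c_i,a_i,b_i)=(c_1,a_1,b_1)\}.
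\]
The number $h$ is called the \emph{head}, and $h\leq r$.
\end{definition}

Throughout the paper $k\geq3$. Bang, Hiraki and Koolen \cite{BHK} proved the general bound
\begin{equation}\label{eq:BHK}
D\leq \tfrac12k^{\alpha}h+1,\qquad \alpha<1.441.
\end{equation}
For even girth there is the following classical result.

\begin{theorem}[Terwilliger \cite{Ter83}, Koolen \cite{Koolen}]\label{thm:even}
A distance-regular graph of girth $2r+2$ satisfies $D\leq r(k-1)+1$. Equality holds only for the hypercubes and the doubled Odd graphs.
\end{theorem}

Discrete Ricci curvature in the sense of \cite{Ollivier,LLY} gives another approach. Huang, Liu and Xia \cite{HLX} estimated the curvature by a perfect matching in an auxiliary regular bipartite graph, and obtained $D\leq 2k/3$ for amply regular graphs with $c_2>a_1\geq1$. Their method was developed further in \cite{CHLZ,CL,Chen}. For $c_2=1$, the resulting bounds require a level at which the $a_i$ are small compared with the $c_i$, or a first nontrivial $c_i$ of size at least $3$ together with restrictions on the girth.

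Our main result treats all graphs with $c_2=1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every distance-regular graph with $c_2=1$.
\begin{itemize}
\item[(i)] Unless $c_3=c_4=2$, we have
\[
D\leq C\,r^4\sqrt k.
\]
\item[(ii)] If $c_3=c_4=2$, then $D\leq\max\bigl\{C\sqrt k,\ 4(k+1)/(a_2+2)\bigr\}$.
\end{itemize}
\end{theorem}

The proof studies the two half-spaces $X$ and $Y$ of vertices closer to one or the other end of an edge (Definition \ref{def:half}). A random walk estimate shows that the intersection numbers cannot stay constant for long (Lemma \ref{lem:repeat}). If the first $a_i$ are large, then each change is large (Lemma \ref{lem:gain}). If they are small, then an edge between $X$ and $Y$ has many parallel copies farther out, and the number of such edges at a vertex grows exponentially. The following theorem converts one such edge into a diameter bound.\begin{theorem}\label{thm:rect}
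Suppose that a distance-regular graph has edges $xy$ and $vw$ with
\[
d(x,v)=d(y,w)=l\geq1,\qquad d(x,w)=d(y,v)=l+1.
\]
Then
\[
D\leq\frac{2l(k+c_l)}{a_l+2c_l}\leq\frac{2lk}{k-b_l}.
\]
Such edges exist whenever $a_l^2<(c_{l+1}-c_l)b_l$.
\end{theorem}

Together with known results for $c_2>1$, these theorems determine the largest possible diameter.

\begin{corollary}\label{cor:sharp}
There is an absolute constant $C'$ such that every distance-regular graph with $k\geq C'r^8$ satisfies
\[
D\leq 2k-1,
\]
with equality if and only if it is a doubled Odd graph. For each value of $r$, only finitely many distance-regular graphs have $D>2k-1$.
\end{corollary}

\begin{proof}
Let $k\geq C'r^8$ with $C'$ large. Suppose first that $c_2>1$. If there is an induced quadrangle, then Theorem \ref{thm:rect} with $l=1$ gives $D\leq k+1$. If there is none, then $D\leq 4k/(a_1+4)\leq k$ for $c_2>2$ by \cite[Theorem 1.7]{Chen}, and $D=O(k^{7/8})$ for $c_2=2$ by Proposition \ref{prop:terw} below.

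Now let $c_2=1$, so that $a_2\geq a_1$. Theorem \ref{thm:main} gives $D<2k-1$ unless $c_3=c_4=2$ and $a_2=0$. In that case the girth is $6$, and Theorem \ref{thm:even} applies. A doubled Odd graph has $D=2k-1$.

Finally, $D$ is bounded in terms of $k$ and $r$ by Lemma \ref{lem:power}(ii). Hence, for each $r$, only finitely many graphs have $k<C'r^8$.
\end{proof}

\begin{remark}
Let us put these results next to the earlier ones.
\begin{itemize}
\item[(i)] For fixed $r$, Theorem \ref{thm:main}(i) lowers the exponent in \eqref{eq:BHK} to $1/2$. Hiraki showed that $r\leq2h+2$ (see \cite{DKT}; we do not use this), so fixing $r$ amounts to fixing the head.
\item[(ii)] Chen \cite{Chen} obtained logarithmic bounds for $c_{r+1}>2$ when the girth is at least $2r+1$ and $k$ is large compared with $a_r$. Theorem \ref{thm:main} is weaker in that range. It also covers $c_{r+1}=2$, shorter odd cycles, and arbitrary $a_i$.
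\item[(iii)] For $l=1$, Theorem \ref{thm:rect} is essentially Terwilliger's bound $D\leq2k/(a_1+2)$ for graphs with an induced quadrangle \cite{Ter85}. For $l\geq2$, the bounds in \cite{NP} assume $a_l\leq c_{l+1}-c_l$, and those in \cite{CL} and \cite[Section 1.2]{Chen} assume $a_l\leq c_{l+1}$. Theorem \ref{thm:rect} allows $a_l$ to have order $\sqrt{k}$.
\end{itemize}
\end{remark}

We do not remove the dependence on $r$ in Corollary \ref{cor:sharp}. The conjecture of Suzuki that the head is bounded by an absolute constant (see \cite{DKT}) would imply that the corollary has only finitely many exceptions altogether.

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$. Let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$. Put $\Gamma(x):=\Gamma_1(x)$ and $k_i:=|\Gamma_i(x)|$. For $d(x,y)=i$, we denote by $C(x,y)$, $A(x,y)$ and $B(x,y)$ the sets of neighbors of $y$ in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$.

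We use the standard facts in \cite[Section 4.1]{BCN}. The $c_i$ are nondecreasing and the $b_i$ are nonincreasing. Moreover, $k_ic_i=k_{i-1}b_{i-1}$, and $c_i\leq b_j$ whenever $i+j\leq D$. Set
\[
\Delta_i:=c_{i+1}-c_i,\qquad e_i:=k-b_i=a_i+c_i,\qquad g_i:=c_i-b_i.
\]
A vertex within distance $i$ of $x$ has at most $e_i$ neighbors that are not farther from $x$ than itself. The sequence $g_i$ is nondecreasing and takes values in $[-k,k]$.

If $v$ and $v'$ are adjacent, then $|\Gamma_i(v)\cap\Gamma_i(v')|=k_ia_i/k$. If $d(v,v')=2$ and $1\leq i<D$, then counting walks of length two gives
\begin{align}
|\Gamma_i(v)\cap\Gamma_{i+1}(v')|&=\frac{k_ib_i}{kb_1}\,(a_i+a_{i+1}-a_1),\label{eq:p1}\\
|\Gamma_i(v)\cap\Gamma_i(v')|&=\frac{k_i}{kb_1}\,\bigl(b_ic_{i+1}+c_ib_{i-1}+a_i(a_i-a_1)-k\bigr).\label{eq:p2}
\end{align}

\begin{definition}
The $i$-th \emph{column} is $(c_i,a_i,b_i)$. An index $1\leq i<D$ is a \emph{break} if the columns $i$ and $i+1$ differ. If $D\geq2$, the smallest break is $h$.
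\end{definition}

For probability measures $\mu,\nu$ on $V$, the \emph{Wasserstein distance} $W(\mu,\nu)$ is the minimum of $\sum_{u,u'}d(u,u')\pi(u,u')$ over all couplings $\pi$ of $\mu$ and $\nu$. It satisfies the triangle inequality. As in \cite{HLX}, transport plans will come from the following theorem.

\begin{theorem}[K\"onig \cite{Konig}]\label{thm:konig}
A regular bipartite multigraph of positive degree has a perfect matching.
\end{theorem}

We need three known results on intersection numbers.

\begin{theorem}\label{thm:known}
In a distance-regular graph the following hold.
\begin{itemize}
\item[(i)] \textup{(Ivanov \cite{Ivanov}; see \cite[Section 5.9]{BCN})} If $i$ is a break and the columns $i+1,\dots,i+l$ coincide, then $l\leq i+1$.
\item[(ii)] \textup{(Koolen \cite{Koolen})} If $c_n>c_{n-1}$, then $c_n\geq c_i+c_{n-i}$ for $0<i<n$.
\item[(iii)] \textup{(Bang, Hiraki and Koolen \cite{BHK})} If $c_j>1$ and $D\geq3j$, then $c_{2j}>c_j$.
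\end{itemize}
\end{theorem}

The next lemma is a weak form of the estimate behind \eqref{eq:BHK}.

\begin{lemma}\label{lem:power}
Suppose that $c_j>1$. Then
\begin{itemize}
\item[(i)] $c_i\geq c_j(i/8j)^{4/7}$ for $j\leq i\leq D/2$;
\item[(ii)] $D\leq 6j(k/c_j)^{7/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f(t)=c_j(t/8j)^{4/7}$, and call $i$ a jump if $c_i>c_{i-1}$. We show by induction that $c_i\geq f(i)$, and that $c_i\geq f(2i)$ if $i$ is a jump. Both are clear for $i\leq4j$, so let $i>4j$.

If $i$ is not a jump, then the last jump $n<i$ exceeds $i/2$ by Theorem \ref{thm:known}(iii). Hence $c_i=c_n\geq f(2n)\geq f(i)$. If $i$ is a jump, the same result gives a jump $n\in(i/4,i/2]$. By Theorem \ref{thm:known}(ii) and the concavity of $f$,
\[
c_i\geq f(2n)+f(i-n)\geq f(i/2)+f(3i/4)\geq f(2i).
\]
This proves (i). For (ii) we may assume $D\geq2j$. Apply (i) with $i=\lfloor D/2\rfloor$, for which $c_i\leq b_i$ and hence $c_i\leq k/2$.
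\end{proof}

\section{Proofs of the main results}

\begin{definition}\label{def:half}
Given an edge $xy$, put
\[
X_i:=\Gamma_i(x)\cap\Gamma_{i+1}(y),\qquad Y_i:=\Gamma_{i+1}(x)\cap\Gamma_i(y),\qquad Z_i:=\Gamma_i(x)\cap\Gamma_i(y).
\]
The \emph{half-spaces} of $xy$ are $X:=\bigcup_iX_i$ and $Y:=\bigcup_iY_i$. An edge between $X_i$ and $Y_i$ is a \emph{crossing edge of level $i$}. An \emph{exit} of a vertex of $X$ is a neighbor outside $X$, and similarly for $Y$.
\end{definition}

Thus the hypothesis of Theorem \ref{thm:rect} says that there is a crossing edge of level $l$.

\begin{lemma}\label{lem:count}
The following hold, also with $X$ and $Y$ interchanged.
\begin{itemize}
\item[(i)] $|X_i|=k_ib_i/k$ and $|Z_i|=k_ia_i/k$.
\item[(ii)] A vertex of $X_i$ has $c_i$ neighbors in $X_{i-1}$ and $b_{i+1}$ in $X_{i+1}$. It has $\Delta_i$ neighbors in $Y_i\cup Z_i$ and $b_i-b_{i+1}$ in $Y_i\cup Z_{i+1}$, and it has no other exits.
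\item[(iii)] A vertex of $Z_i$ has equally many neighbors in $X_i$ and $Y_i$, and equally many in $X_{i-1}$ and $Y_{i-1}$.
\item[(iv)] There are at least $k_i(\Delta_ib_i-a_i^2)/k$ crossing edges of level $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is standard. For $v\in X_i$ we have $C(x,v)\subset C(y,v)$ and $B(y,v)\subset B(x,v)$. The two differences are the sets of neighbors of $v$ in $Y_i\cup Z_i$ and in $Y_i\cup Z_{i+1}$, which gives (ii).

For $z\in Z_i$, part (iii) follows from $|B(x,z)|=|B(y,z)|$ and $|C(x,z)|=|C(y,z)|$. Finally, a vertex of $Z_i$ has at most $a_i$ neighbors in $X_i$. So (iv) follows from (i) and (ii).
\end{proof}

We begin with a curvature estimate for balls. It adapts the matching construction of \cite{HLX,CL}.

\begin{lemma}\label{lem:transport}
\begin{itemize}
\item[(i)] If $i$ is a break, then there is a bijection $X_i\to Y_i$ that moves each vertex by a distance at most $2$.
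\item[(ii)] If $b_j<0.45k$, then $D\leq40\max\{j,h\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\Delta_i>0$. Form a bipartite multigraph on $X_i\sqcup Y_i$ from the crossing edges of level $i$ and, for each $z\in Z_i$, an arbitrary pairing of its neighbors in $X_i$ with its neighbors in $Y_i$. By Lemma \ref{lem:count} this multigraph is $\Delta_i$-regular, and Theorem \ref{thm:konig} applies. If $b_i>b_{i+1}$, use $Z_{i+1}$ instead of $Z_i$.

(ii) We may assume $j<D$. By Theorem \ref{thm:known}(i), there is a break $i$ with $j\leq i\leq\max\{2j,h\}$. Let $\nu_x$ be the uniform measure on the ball of radius $i$ about $x$. For an edge $xy$, the two balls differ exactly by $X_i$ and $Y_i$. So (i) gives
\[
W(\nu_x,\nu_y)\leq 2|X_i|/k_i=2b_i/k<0.9.
\]
The triangle inequality along a geodesic of length $D$ yields $D\leq2i+0.9D$.
\end{proof}

The next proof is modeled on Terwilliger's quadrangle inequality \cite{Ter85}.

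\begin{proof}[Proof of Theorem \ref{thm:rect}]
Fix $0\leq n<D$. For a vertex $a$, let $f_a:=d(a,\cdot)$, and let $\chi_a$ be the indicator function of $\{f_a>n\}$. The sum
\[
\sum_{a\in V}\bigl(f_a(u)-f_a(u')\bigr)\bigl(\chi_a(u)-\chi_a(u')\bigr)
\]
depends only on $j=d(u,u')$. Call it $Q_j$.

For each $a$, let $\alpha,\beta$ be the increments of $f_a,\chi_a$ from $x$ to $y$, and let $\alpha',\beta'$ be their increments from $v$ to $w$. We have $\alpha,\alpha'\in\{-1,0,1\}$, $\beta\in\{0,\alpha\}$ and $\beta'\in\{0,\alpha'\}$. It follows that $(\alpha-\alpha')(\beta-\beta')\geq0$. Expanding the sums for the pairs $(x,w)$, $(y,v)$, $(x,v)$ and $(y,w)$, we obtain
\begin{equation}\label{eq:Q}
2(Q_{l+1}-Q_l)=\sum_a(\alpha\beta'+\alpha'\beta)\leq\sum_a(\alpha\beta+\alpha'\beta')=2Q_1.
\end{equation}

Now fix $a$. Let $A_j$ be the distance-$j$ matrix, and put $S:=A_0+\dots+A_l$. Double counting gives $Q_j=2\langle\chi_a,(I-A_j/k_j)f_a\rangle$. The three-term recurrence for the $A_j$ gives
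\[
\frac{A_l}{k_l}-\frac{A_{l+1}}{k_{l+1}}=\frac{(kI-A_1)S}{k_lb_l}.
\]
The function $Sf_a$ takes a constant value $F(t)$ on each $\Gamma_t(a)$. Therefore
\[
Q_{l+1}-Q_l=\frac{2k_nb_n}{k_lb_l}\bigl(F(n+1)-F(n)\bigr),\qquad Q_1=\frac{2k_nb_n}{k}.
\]
Thus \eqref{eq:Q} says that $F(n+1)-F(n)\leq k_lb_l/k$. Sum this over $n$, and put $n_l:=k_0+\dots+k_l$. We get
\[
n_l(D-2l)\leq F(D)-F(0)\leq Dk_lb_l/k.
\]
Since $n_l\geq k_l+k_{l-1}\geq k_l(k+c_l)/k$, the first bound follows. The second bound holds because $e_l\leq k$. The last assertion is Lemma \ref{lem:count}(iv).
\end{proof}

We turn to graphs with $c_2=1$. Every edge lies in a unique maximal clique, called a \emph{line}. A line has $s+1$ vertices, where $s:=a_1+1$. Moreover, $s$ divides $k$ and $b_1=k-s$. Until the proof of Theorem \ref{thm:main} we assume that
\begin{equation}\label{eq:standing}
c_2=1,\qquad k\geq64,\qquad k\geq3s.
\end{equation}
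We will use the following observation.
\begin{itemize}
\item[$(*)$] If $1\leq d(z,v)\leq h$, then $\{v\}\cup C(z,v)\cup A(z,v)$ is a line.
\end{itemize}
Indeed, this set has $s+1$ elements and contains the line through $v$ and the unique vertex of $C(z,v)$.

\begin{definition}
Fix a vertex $v$. For $w\in\Gamma(v)$, put $S_w:=\Gamma_h(w)\cap\Gamma_{h+1}(v)$, so that $|S_w|=b_1^h$. Let $w,w'\in\Gamma(v)$ be distinct and nonadjacent. A \emph{link} from $w$ to $w'$ is a pair $(z,z')\in S_w\times S_{w'}$ such that $z=z'$ if $c_{h+1}>1$, and $z$ is adjacent to $z'$ if $c_{h+1}=1$.
\end{definition}

\begin{lemma}\label{lem:links}
There is a number $N>0$ such that every such pair $w,w'$ has exactly $N$ links. Each $z\in S_w$ is the first entry of exactly $Nb_1^{1-h}$ links from $w$.
\end{lemma}

\begin{proof}
Suppose first that $c_{h+1}>1$, so that $h\geq2$. The size of $\Gamma_h(w)\cap\Gamma_h(w')$ does not depend on the pair. By $(*)$, this set has no vertex in $\Gamma_h(v)$, and it has exactly $(k-2s)k_{h-1}/k$ vertices in $\Gamma_{h-1}(v)$. Its remaining vertices are the links, so their number is constant.

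Now let $z\in S_w$. No vertex $w'\in C(z,v)$ is adjacent to $w$. Otherwise $(*)$, applied to $z$ and $w$, would put a vertex of $\Gamma_{h-1}(z)$ on the line through $w$, $w'$ and $v$. So $z$ starts exactly $c_{h+1}-1$ links from $w$.

Suppose next that $c_{h+1}=1$, so that $a_{h+1}>a_1$. Let $z\in S_w\cap\Gamma_{h+1}(w')$, and let $z'$ be its unique neighbor in $\Gamma_h(w')$. If $d(v,z')=h$, then $z'$ is the unique vertex of $C(v,z)$. Then $w\in C(z',v)$ and $w'\in A(z',v)$, contrary to $(*)$. Hence $(z,z')$ is a link, and every link arises in this way. By $(*)$, exactly $(s-1)k_h/k$ vertices of $\Gamma_h(w)\cap\Gamma_{h+1}(w')$ lie outside $S_w$. So the number of links is again constant. Each $z\in S_w$ starts exactly $a_{h+1}-a_1$ links from $w$, one for each vertex of $A(z,v)$ off the line $vw$.

In both cases $b_1$ neighbors of $v$ lie off the line $vw$, and double counting finishes the proof.
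\end{proof}

Like Theorem \ref{thm:known}(i), the next lemma limits the repetitions of a column. Its bound does not depend on the position of the column.

\begin{lemma}\label{lem:repeat}
Suppose that $i$ is a break and that the columns $i+1,\dots,i+h+2$ all equal $(c,a,b)$. Then $c>k/64$ or $b<0.45k$.
\end{lemma}

\begin{proof}
Assume that $c\leq k/64$ and $b\geq0.45k$. The \emph{$x$-shell} is the subgraph induced on the vertices whose distance from $x$ lies in $[i+1,i+h+1]$.

\smallskip\noindent\textbf{Step 1.} Let $d(x,v)=d(x',v)=i$. Let $K\subset B(x,v)$ and $K'\subset B(x',v)$ be disjoint, with $1/|K|+1/|K'|\leq10/k$. We claim that some path from $K$ in the $x$-shell and some path from $K'$ in the $x'$-shell end in equal or adjacent vertices.

We may assume that no edge joins $K$ to $K'$. For $w\in K$, take the geodesic from $w$ to a uniformly random $z\in S_w$. By $(*)$, each of its steps goes to a uniformly random neighbor off the line just used, where the first such line is $vw$. As long as the walk is in the $x$-shell, at least $b-s$ of these choices increase $d(x,\cdot)$, and at most $c$ decrease it.

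Put $\rho:=c/(b-s)<1$. Then $\rho^{\,d(x,\cdot)-i}$ is a supermartingale until the walk reaches $\Gamma_i(x)$. So the walk leaves the $x$-shell with probability at most $\rho$. By Lemma \ref{lem:links}, this happens for at most $\rho b_1N$ links from $w$. The same holds for $w'\in K'$ and the $x'$-shell. By \eqref{eq:standing},
\[
\rho b_1=c\,\frac{k-s}{b-s}\leq\frac{k}{64}\cdot\frac{40}{7}<\frac k{10}.
\]
Hence $\rho b_1N(|K|+|K'|)<N|K||K'|$. So for some link from $K$ to $K'$, both geodesics stay in their shells. This proves the claim.

\smallskip\noindent\textbf{Step 2.} Fix $x,v$ with $d(x,v)=i$. The components of the $x$-shell partition $B(x,v)$ into classes. Suppose that every class has size at most $2b_i/3$. Then the classes can be grouped into two sets $K,K'$ of size at least $b_i/3$, and
\[
1/|K|+1/|K'|\leq9/(2b_i)\leq10/k.
\]
This contradicts Step 1 with $x'=x$. So there is a class $K$ with $|K|>2b_i/3$. Fix $w\in K$.

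\smallskip\noindent\textbf{Step 3.} For any edge $xy$, the vertices of $X_t$ and $Y_t$ with $i+1\leq t\leq i+h+1$ have no exits. Hence each component of the $x$-shell is contained in $X$ or disjoint from it.

Suppose that $b_i>b_{i+1}$. Choose $y\in B(w,x)$. Then $v\in X_i$ and $K\subset X_{i+1}$, so $|K|\leq b_{i+1}$. Next choose $y\in B(v,x)\setminus B(w,x)$. Then $v\in X_i$ and $K\subset Y_i\cup Z_{i+1}$, so $|K|\leq b_i-b_{i+1}$. These two inequalities contradict $|K|>2b_i/3$.

Thus $b_i=b_{i+1}$ and $\Delta_i>0$. Then there are no crossing edges of levels $i,\dots,i+h+1$, and the exits of $Y_i$ lie in $Z_i$. So each component of the $x$-shell is contained in $Y$ or disjoint from it. The same holds for the $y$-shell and $X$.

Choose $y\in C(w,x)\setminus C(v,x)$. Then $K\subset Y_i$ and $v\in Z_i$. By Lemma \ref{lem:count}(iii), the set $K':=\Gamma(v)\cap X_i\subset B(y,v)$ has at least $|K|$ elements. Step 1 with $x'=y$ gives a path in $Y$ and a path in $X$ whose ends are equal or adjacent. This yields a crossing edge of one of the excluded levels, a contradiction.
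\end{proof}

Let $q$ be the least index with $c_q>k/64$ or $b_q<0.45k$. Then $h<q\leq D$, and Lemmas \ref{lem:power}(ii) and \ref{lem:transport}(ii) give
\begin{equation}\label{eq:q}
D\lesssim q.
\end{equation}

\begin{lemma}\label{lem:budget}
Let $j\geq h$ and $\gamma>0$. Suppose that $g_{n+j}-g_{n-j}\geq\gamma$ for every break $n$ with $j\leq n\leq D-j$. Then $D\lesssim j(1+k/\gamma)$.
\end{lemma}

\begin{proof}
Let $p\geq0$ and $p+3j<q$. By Lemma \ref{lem:repeat}, the interval $[p+j,p+j+h]$ contains a break. Hence $g_{p+3j}-g_p\geq\gamma$. Since $g_i\in[-k,k]$, we get $q\leq3j(2k/\gamma+1)+1$. Now use \eqref{eq:q}.
\end{proof}

The next lemma shows that large initial values $a_p$ force a large change near every break.

\begin{lemma}\label{lem:gain}
Let $h<j<q$. Let $n$ be a break with $2j+2\leq n\leq D-2j-2$, and put $\gamma:=g_{n+2j+2}-g_{n-2j-2}$. Then
\begin{itemize}
\item[(i)] $a_j(a_j-a_1)\leq7jk\gamma$;
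\item[(ii)] $s\leq7j\gamma$;
\item[(iii)] $a_{p+1}-a_p\leq16j\gamma+17M^3/k$ whenever $1\leq p<\min\{r,j\}$ and $e_p\leq M\leq\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an edge $xy$. We have $\gamma\geq1$, and every vertex of $X_t\cup Y_t$ with $|t-n|\leq2j+1$ has at most $\gamma$ exits. Let $u\in X_t$ with $|t-n|\leq j+1$, and let $p\leq j$. A uniformly random geodesic of length $p$ from $u$ has at least $0.45k$ choices at each step, and its end is uniform on $\Gamma_p(u)$. Hence
\begin{equation}\label{eq:leak}
|\Gamma_p(u)\setminus X|\leq3p\gamma\,k_p/k.
\end{equation}
The same holds for $Y$.

Suppose first that there is a crossing edge $uu'$ of some level $t$ with $|t-n|\leq j+1$. Each vertex of $\Gamma_p(u)\cap\Gamma_p(u')$ lies outside $X$ or outside $Y$. So \eqref{eq:leak} gives $a_p\leq6p\gamma$ for all $p\leq j$. All three assertions follow.

From now on suppose that there is no such crossing edge. By Lemma \ref{lem:transport}(i), there are $v\in X_n$ and $v'\in Y_n$ at distance $2$. Let $z$ be their common neighbor. It lies outside $X\cup Y$.

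(i) By \eqref{eq:leak}, we have $|\Gamma_j(v)\cap\Gamma_j(v')|\leq6j\gamma k_j/k$. Compare this with \eqref{eq:p2}.

(ii) Let $K$ be the part of the line $zv$ in $X$, and let $K'$ be the part of the line $zv'$ in $Y$. Both sets have at least $s+1-\gamma$ elements, and no edge joins them. Consider the $N|K||K'|$ links from $K$ to $K'$ at the vertex $z$. Each has its first entry outside $X$ or its second entry outside $Y$. By \eqref{eq:leak} and Lemma \ref{lem:links}, and since $k_h=kb_1^{h-1}$,
\[
N|K||K'|\leq3h\gamma N(|K|+|K'|).
\]
Thus $s+1-\gamma\leq6h\gamma$.

(iii) Here $c_1=\dots=c_{p+1}=1$. Put $\theta:=k_p/k$ and $\Omega:=\Gamma_p(v)\cap\Gamma_{p+1}(v')$. We have $b_p/b_1\geq0.45$ and $b_p/b_1\geq1-M/b_1$. So \eqref{eq:p1} gives
\[
|\Omega|\geq\theta\bigl(0.45(a_{p+1}-a_p)+2a_p-a_1-2M^2/b_1\bigr).
\]
Each $w\in\Omega$ has a unique neighbor $w'\in\Gamma_p(v')$. We count the vertices $w$ for which $d(v,w')\leq p$, in three cases.
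\begin{itemize}
\item[(a)] $d(v,w')=p-1$. This cannot happen for $p=1$. For $p\geq2$, formula \eqref{eq:p1} counts the vertices $w'$, and each has $b_{p-1}$ neighbors in $\Gamma_p(v)$. In either case there are at most $\theta(a_{p-1}+a_p-a_1)$ vertices $w$.
\item[(b)] $d(v,w')=p$ and $d(z,w')=p-1$. There are at most $\theta$ such $w'$, and $d(z,w)=p$. By Lemma \ref{lem:count}(ii) for the edge $zv$, each $w'$ accounts for at most $b_{p-1}-b_p$ vertices $w$. This gives at most $\theta(a_p-a_{p-1}+1)$.
\item[(c)] $d(v,w')=p$ and $d(z,w')\neq p-1$. Then $p\geq2$. By \eqref{eq:p2}, the set $\Gamma_p(v)\cap\Gamma_p(v')$ has at most $\theta(b_p+M^2)/b_1$ elements. At least $k_{p-1}(1-2M/k)\geq\theta(k-2M)/b_1$ of them lie in $\Gamma_{p-1}(z)$. So there are at most $3\theta M^2/b_1$ such $w'$, and at most $3\theta M^3/b_1$ such $w$.
\end{itemize}
Therefore at least $\theta\bigl(0.45(a_{p+1}-a_p)-1-5M^3/b_1\bigr)$ vertices $w\in\Omega$ have $d(v,w')=p+1$. The corresponding edges $ww'$ form a matching, because $c_{p+1}=1$. Each of them has $w\notin X$ or $w'\notin Y$. So by \eqref{eq:leak} there are at most $6p\gamma\theta$ of them. Since $b_1\geq2k/3$, assertion (iii) follows.
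\end{proof}

It remains to treat small initial values. We set
\[
\varepsilon:=\frac1{100},\qquad M:=\frac{\varepsilon\sqrt k}{r},\qquad J:=2(2r+1)\lceil\log_{3/2}k\rceil.
\]
In the next three lemmas we assume that
\begin{equation}\label{eq:small}
J<q\qquad\text{and}\qquad e_J\leq\varepsilon k/r.
\end{equation}
Let $v\bar v$ be a crossing edge of $xy$, with $v\in X_n$ and $\bar v\in Y_n$. An \emph{$l$-copy} of $v\bar v$ is a crossing edge $w\bar w$ of $xy$ with
\[
w\in X_{n+l}\cap\Gamma_l(v),\qquad\bar w\in Y_{n+l}\cap\Gamma_l(\bar v).
\]
It is then a crossing edge of level $l$ for the edge $v\bar v$. So each vertex lies on at most $\Delta_l$ of the $l$-copies of $v\bar v$. Moving an edge across shortest even cycles in this way is the idea behind Theorem \ref{thm:even}. The next lemma shows that it still works for most paths when short odd cycles are present.

\begin{lemma}\label{lem:copy}
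Suppose that $1\leq l\leq2r+1$, $\Delta_l\geq1$, $a_l\leq M$ and $n+l\leq J$. Then every crossing edge of level $n$ has at least $(1-6\varepsilon)\Delta_lk_l$ $l$-copies.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}(iv), the edge $v\bar v$ has at least $\Delta_lk_l(1-\varepsilon/r-\varepsilon^2)$ crossing edges of level $l$. Consider a uniformly random geodesic from $v$. While it is in $X_{n+t}$ after $t<l$ steps, it continues to $X_{n+t+1}$ with probability at least $b_{n+t+1}/k\geq1-\varepsilon/r$. So at most $l\varepsilon k_l/r$ vertices of $\Gamma_l(v)$ lie outside $X_{n+l}$. The same holds for $\bar v$ and $Y_{n+l}$.

Each of these vertices lies on at most $\Delta_l$ of the edges just counted. Since $(2l+1)\varepsilon/r+\varepsilon^2\leq6\varepsilon$, the lemma follows.
\end{proof}

The edge $xy$ is itself a crossing edge of level $0$. So the lemma also shows that most vertices of $X_l$ lie on a crossing edge.

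\begin{lemma}\label{lem:two}
Suppose that $e_{2r+2}\leq M$, and that we do not have $c_3=c_4=2$. Then $\Delta_l\geq2$ for some $l$ with $r\leq l\leq2r+1$.
\end{lemma}

\begin{proof}
Suppose not. Then $c_{r+1}=2$. An \emph{ascending} path is one that passes through $X_t,X_{t+1},\dots$ in order. If $w$ is the end of a uniformly random ascending path of length $l$ from $v\in X_n$, then $w$ is uniform on $\Gamma_l(v)\cap X_{n+l}$.

\smallskip\noindent\textbf{Case $r\geq3$.} Choose $u\in X_{r+1}$ uniformly, and let $v_1,v_2$ be its two neighbors in $X_r$, in random order. Let $w\in X_{2r}$ be the end of a uniformly random ascending path of length $r-1$ from $u$. For each $i$, the vertex $v_i$ is uniform on $X_r$, and $v_i,u,\dots,w$ is a uniformly random ascending path from $v_i$. By Lemma \ref{lem:copy}, the following holds with probability at least $1-24\varepsilon$. For $i=1,2$, the vertex $v_i$ lies on a crossing edge $v_i\bar v_i$, necessarily unique, and $w$ lies on an $r$-copy $w\bar w_i$ of it.

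We show that $d(v_1,\bar v_2)\leq2$ is unlikely. Fix $v_1$. A path of length at most $2$ from $v_1$ to $Y_r$ never increases the distance from $y$. So at most $2M^2$ vertices of $Y_r$ are within distance $2$ of $v_1$, and each is $\bar v_2$ for at most one $v_2$. If $v_2$ is not adjacent to $v_1$, it determines $u$. The case in which $v_2$ is adjacent to $v_1$ accounts for at most $a_ra_1\leq M^2$ choices of $u$. Hence the probability is at most $3M^2/b_{r+1}\leq6\varepsilon^2$.

We can therefore fix $u,v_1,v_2$ such that $d(v_1,\bar v_2)=3$ and at least half of the vertices $w$ lie on both copies. Since $c_3=1$, the path $v_1,u,v_2,\bar v_2$ is the only geodesic between its ends. Thus $d(\bar v_1,\bar v_2)\geq3$.

There are at least $(k-M)^{r-1}\geq k^{r-1}/2$ possible vertices $w$. Since $\Delta_{2r}\leq1$, we have $\bar w_1=\bar w_2$, and this vertex determines $w$. Hence
\[
|\Gamma_r(\bar v_1)\cap\Gamma_r(\bar v_2)|\geq k^{r-1}/4.
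\]
On the other hand, a path of length $r$ from $\bar v_1$ to $\Gamma_r(\bar v_2)$ stays within distance $r+2$ of $\bar v_2$. It has at least two steps that do not increase that distance. So there are at most $\binom r2M^2k^{r-2}\leq\varepsilon^2k^{r-1}$ such paths, a contradiction.

\smallskip\noindent\textbf{Case $r=2$.} Now $c_3=2$ and $c_4=3$. Choose $v_1\in X_2$ uniformly, and follow a uniformly random ascending path from $v_1$ through $v_2\in X_3$ to $w\in X_5$. As before, we can fix $v_1,v_2$ and crossing edges $v_1\bar v_1,v_2\bar v_2$ such that at least $k^2/4$ vertices $w$ lie on both a $3$-copy of the first and a $2$-copy of the second. Since $\Delta_5\leq1$, we obtain
\[
|\Gamma_3(\bar v_1)\cap\Gamma_2(\bar v_2)|\geq k^2/4.
\]
The vertices $\bar v_1$ and $v_2$ are at distance $2$, with unique common neighbor $v_1$. Hence $d(\bar v_1,\bar v_2)\geq2$. So a path of length $2$ from $\bar v_2$ to $\Gamma_3(\bar v_1)$ has a step that does not increase the distance from $\bar v_1$. There are at most $2Mk$ such paths, again a contradiction.
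\end{proof}

\begin{lemma}\label{lem:multiply}
Suppose that $e_{2r+2}\leq M$, $r\leq l\leq2r+1$, $\Delta_l\geq2$ and $n+l\leq J$. If some vertex of $X_n$ lies on at least $t$ crossing edges, where $1\leq t\leq r\sqrt k$ is an integer, then some vertex of $X_{n+l}$ lies on at least $3t/2$ crossing edges.
\end{lemma}

\begin{proof}
Let $v\bar v_1,\dots,v\bar v_t$ be crossing edges of level $n$. For $i\neq i'$ we have $d(\bar v_i,\bar v_{i'})\leq2$. By \eqref{eq:p2} and the formula preceding \eqref{eq:p1},
\[
|\Gamma_l(\bar v_i)\cap\Gamma_l(\bar v_{i'})|\leq3Mk_l/k.
\]
So two of these edges have at most $3M\Delta_lk_l/k$ common $l$-copies. Note that $tM/k\leq\varepsilon$. By Lemma \ref{lem:copy} and inclusion--exclusion, the total number of distinct $l$-copies is at least
\[
t\Delta_lk_l\Bigl(1-6\varepsilon-\frac{3tM}{2k}\Bigr)\geq\frac32\,tk_l.
\]
Each of them has an end in $\Gamma_l(v)\cap X_{n+l}$, and this set has at most $k_l$ elements.
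\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $D>r$. If $k<64$, then $D\lesssim r$ by Lemma \ref{lem:power}(ii) with $j=r+1$. If $k<3s$, then $G$ is a line graph, and $D\leq6$ by \cite[Theorem 4.2.16]{BCN}. So we assume \eqref{eq:standing}. By \eqref{eq:q}, we may also assume $J<q$, since otherwise $D\lesssim r\log k$.

\smallskip\noindent\textbf{Case 1: $e_r>M$.} Apply Lemma \ref{lem:gain} with $j=r+1$. If $s=e_1>M/2$, part (ii) gives $\gamma\geq M/(14j)$.

Otherwise, let $p_0<r$ be the last index with $e_{p_0}\leq M$. Then $a_{p_0+1}-a_1>M/2$. So $a_{p+1}-a_p\geq M/(2r)$ for some $1\leq p\leq p_0$. Since $17M^3/k\leq M/(4r)$, part (iii) gives $\gamma\geq M/(64rj)$.

In either situation, Lemma \ref{lem:budget} with $2j+2$ in place of $j$ yields
\[
D\lesssim r^3k/M\lesssim r^4\sqrt k.
\]

From now on $e_r\leq M$. Then $a_r^2<b_r\leq\Delta_rb_r$. If $c_3=c_4=2$, Theorem \ref{thm:rect} with $l=r=2$ gives $D\leq4(k+1)/(a_2+2)$. This completes the proof of (ii), and we continue under the hypothesis of (i).

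\smallskip\noindent\textbf{Case 2: $e_J>\varepsilon k/r$.} If $c_J\geq\varepsilon k/(2r)$, then $D\lesssim Jr^{7/4}$ by Lemma \ref{lem:power}(ii). Otherwise $a_J\geq\varepsilon k/(2r)\geq2M\geq2a_1$. Lemma \ref{lem:gain}(i) with $j=J$ then gives $\gamma\gtrsim k/(r^2J)$, and Lemma \ref{lem:budget} gives $D\lesssim r^2J^2$. Both bounds are $O(r^4\log^2k)$.

From now on \eqref{eq:small} holds.

\smallskip\noindent\textbf{Case 3: $e_{2r+2}>M$.} Starting from the edge $xy$, apply Lemma \ref{lem:copy} three times with $l=r$. We obtain a crossing edge of level $3r\geq2r+2$. Theorem \ref{thm:rect} gives
\[
D\leq6rk/M\lesssim r^2\sqrt k.
\]

\smallskip\noindent\textbf{Case 4: $e_{2r+2}\leq M$.} Take $l$ from Lemma \ref{lem:two}. Put $T:=\lfloor r\sqrt k\rfloor\leq k$ and $i_0:=\lceil\log_{3/2}k\rceil$, so that $2i_0l\leq J$. Starting from the edge $xy$, apply Lemma \ref{lem:multiply} repeatedly. For each $i\leq2i_0$, we find a vertex of $X_{il}$ that lies on at least $\min\{(3/2)^i,T\}$ crossing edges.

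Hence $\Delta_{il}\geq T$ for $i_0\leq i<2i_0$, and so $e_{2i_0l}\geq c_{2i_0l}\geq i_0T$. There is also a crossing edge of level $2i_0l$. By Theorem \ref{thm:rect},
\[
D\leq\frac{4i_0lk}{i_0T}\lesssim\sqrt k.
\]
This proves (i).
\end{proof}

It remains to supply the case $c_2=2$ used in Corollary \ref{cor:sharp}.

\begin{proposition}\label{prop:terw}
A distance-regular graph with $c_2=2$ and no induced quadrangle satisfies $D\lesssim k^{7/8}$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.16.3]{BCN}, each local graph is strongly regular with parameters $(k,a_1,\lambda,1)$ for some $\lambda$. In particular $k\leq a_1^2+1$, and its nontrivial eigenvalues satisfy
\[
\vartheta^2-(\lambda-1)\vartheta-(a_1-1)=0.
\]
Its maximal cliques have $\lambda+2$ vertices, and each vertex lies in $t=a_1/(\lambda+1)\geq2$ of them. If $t<\lambda+2$, there are fewer maximal cliques than vertices, so $-t$ is an eigenvalue. The quadratic equation then gives $(t-1)^2=0$, which is impossible. Hence $\lambda\leq\sqrt{a_1}$, and therefore $|\vartheta|\leq2\sqrt{a_1}$.

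No edge of the local graph at $y$ joins $C(x,y)$ to $B(x,y)$. So the expander mixing lemma gives $c_ib_i\leq4k^2/a_1$. Thus $c_i\lesssim\sqrt k$ as long as $b_i\geq0.45k$.

Let $j$ be the least index with $b_j<0.45k$, and put $i:=\min\{j-1,\lfloor D/2\rfloor\}$. Lemma \ref{lem:power}(i), started at the index $2$, gives $i\lesssim k^{7/8}$. Lemma \ref{lem:transport}(ii) gives $D\lesssim i+1$.
\end{proof}

\begin{remark}
The following examples, all in \cite{BCN}, show how far the statements can be improved.
\begin{itemize}
\item[(1)] The Odd graphs and the doubled Odd graphs have $c_2=1$ and $c_3=c_4=2$, with $D=k-1$ and $D=2k-1$, respectively. So the exception in Theorem \ref{thm:main}(i) is necessary. For the doubled Odd graphs, both Theorem \ref{thm:main}(ii) and Theorem \ref{thm:rect} give $D\leq2k+2$ for large $k$.
\item[(2)] The Foster graph has $k=3$ and $D=8$. So Corollary \ref{cor:sharp} needs some lower bound on the valency.
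\item[(3)] The doubled Grassmann graphs over $\mathbb F_2$ have $r=2$, $c_3=c_4=3$ and diameter of order $\log k$. We do not know whether $\sqrt k$ can be replaced by $\log k$ in Theorem \ref{thm:main}(i).
\end{itemize}
\end{remark}

\end{document}
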